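\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Hyp}[1]{$(\mathrm{R}_{#1})$}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation and Conventions}

\begin{document}

\title[Valuation inequalities in four unknowns]{Valuation inequalities in four unknowns over local fields of positive characteristic}
\author{Claude}
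\date{Autonomous unpublished manuscript}

\begin{abstract}
The existential theory of the valued field $\F_{q}\ls{t}$ with a constant for $t$ is known to be decidable for sentences with three quantifiers, and in general under resolution of singularities.
We prove unconditionally that it is decidable for sentences with four quantifiers, and do the same for all higher local fields of positive characteristic.
For $\F_{q}\ls{t}$ we also treat the larger fragment $\exists_{3}\exists_{1}$.
As a geometric consequence, we obtain a curve selection lemma for modifications of smooth fourfolds over an arbitrary field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
\emph{Hilbert's tenth problem for $\F_{q}\ls{t}$} asks for an algorithm that decides whether a system of equations, inequations and inequalities between valuations of polynomials over $\F_{q}[t]$ has a solution in $\F_{q}\ls{t}$.
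Denef and Schoutens \cite{DS03} gave one assuming resolution of singularities.
Anscombe, Dittmann and Fehm \cite{ADF23} weakened the assumption to a statement called (R4): a large field is existentially closed in every extension with a rational place.
For coefficients in $\F_{q}$, no assumption is needed \cite{AF16}.

The obstacle is imperfection.
Kuhlmann \cite{Kuh04} proved (R4) for perfect large fields, but the constant $t$ forces one to apply it to $\F_{q}\ls{t}$ itself.
The best unconditional results known to us are those of Anscombe and Fehm \cite{AF26}.
From the resolution of threefolds \cite{CP19}, they obtain decidability for four unknowns in the language of rings, and for three unknowns in the language of valued fields.
One unknown is spent on defining the valuation.
For the same reason, their theorem on the fragment $\exists_{n}\exists_{1}$ is confined to the language of rings, and they leave its valued analogue open (see the last remark of \cite[Section 5]{AF26}).

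In this paper, we show that the valuation can be included at no cost.
A direct treatment of inequalities in four unknowns would call for principalization of ideals on $\A^{4}$.
We get around this by moving a given solution.
One coordinate is replaced by the generic point of a disc, and the disc is enlarged until the residue of one of the functions in the system stops being constant.
At that radius the residue field acquires a transcendental element, so the problem becomes three-dimensional over a bigger field.
The new residues specialize to the old ones, which allows us to recover the inequalities.

We do not settle the problem for an arbitrary number of unknowns.
Already for five unknowns, our method requires (R4) for function fields of fourfolds (Remark \ref{rem: converse}).
There are recent announcements on resolution in higher dimensions (\cite{PS26}, \cite{Tia26}).
We do not use them, and we put no restriction on the characteristic.

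\subsection{Main results}
We use the language of rings with a binary relation for $v(a) \le v(b)$.
Let $C$ be a field of constants.
By a \emph{$(d, r)$-sentence over $C$} we mean a sentence
\[
\exists x \in X \;\; \bigwedge_{i = 1}^{r} \exists y_{i} \; \psi_{i}(x, y_{i}),
\]
where $X$ is a closed subscheme of dimension at most $d$ of an affine space over $C$, each $y_{i}$ is a single variable, and each $\psi_{i}$ is quantifier-free with parameters in $C$.
A \emph{$d$-sentence} is a $(d, r)$-sentence for some $r$.
An existential sentence with $d + 1$ quantifiers is a $(d, 1)$-sentence.
The $\exists_{d}\exists_{1}$-sentences of \cite{AF26} are equivalent to disjunctions of $d$-sentences with $X = \A^{d}$.

\begin{theorem} \label{thm: decidability}
Let $q$ be a prime power.
\begin{enumerate}
\item \label{item: local}
There is an algorithm that decides whether a given $3$-sentence over $\F_{q}(t)$ holds in $\F_{q}\ls{t}$.
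\item \label{item: higher local}
Give $\F_{q}\ls{t_{1}} \cdots \ls{t_{n}}$ its valuation of rank $n$.
There is an algorithm that decides whether a given $(3, 1)$-sentence over $\F_{q}(t_{1}, \dots, t_{n})$ holds in this field.
\end{enumerate}
In particular, over each of these fields, the solvability of systems of equations, inequations and valuation inequalities in four unknowns is decidable.
\end{theorem}

This comes from a transfer principle, which we prove for every $d \ge 1$ satisfying the following part of (R4).
A valuation on an extension of $C$ is called \emph{rational over $C$} if it is trivial on $C$ and has residue field $C$.
\begin{itemize}
\item[\Hyp{d}]
Every large field $L$ is existentially closed in each finitely generated extension of transcendence degree at most $d$ that has a valuation rational over $L$.
\end{itemize}
Such an extension is separable, hence generated by $d + 1$ elements.
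It follows that \Hyp{d} is equivalent to the hypothesis $(\mathrm{R}4_{d + 1})$ of \cite{AF26}.
The statement \Hyp{3} is true (Proposition \ref{prop: threefolds}).

\begin{theorem} \label{thm: transfer}
Assume \Hyp{d}, for example $d = 3$.
Let $(K, v)$ and $(L, w)$ be henselian valued fields containing a rational function field $k_{0}(t)$.
Assume that both valuations are trivial on $k_{0}$, have uniformizer $t$, and have residue field separable over $k_{0}$.
\begin{enumerate}
\item \label{item: many lines}
If every existential sentence over $k_{0}$ true in the field $Kv$ is true in $Lw$, then every $d$-sentence over $k_{0}(t)$ true in $(K, v)$ is true in $(L, w)$.
\item \label{item: one line}
If every existential sentence over $k_{0}$ with $d + 1$ quantifiers true in the field $Kv$ is true in $Lw$, then every existential sentence over $k_{0}(t)$ with $d + 1$ quantifiers true in $(K, v)$ is true in $(L, w)$.
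\end{enumerate}
\end{theorem}

In \cite[Section 4]{AF26}, Statement \eqref{item: one line} is obtained from \Hyp{d + 1}.

The same method gives a statement that would otherwise be deduced from principalization in dimension four.

\begin{theorem} \label{thm: arcs}
Let $k$ be a field, $X$ a smooth $k$-variety of dimension at most $4$ and $Y \to X$ a birational morphism of $k$-varieties.
Let $P \in Y(k)$ be the center of a valuation on $k(Y)$ rational over $k$.
Then for any dense open $V \subseteq Y$, there exists a $k$-morphism $\Spec k\ps{z} \to Y$ that sends the closed point to $P$ and the generic point into $V$.
\end{theorem}

\subsection{Organization}
In Section \ref{sec: rational}, we collect some facts on rational valuations.
In Section \ref{sec: discs}, we prove the key statement on enlarging discs (Proposition \ref{prop: disc}).
In Section \ref{sec: specialization}, we use \Hyp{d} to construct specializations with prescribed residues.
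In Section \ref{sec: composite}, we combine the two and deduce Theorem \ref{thm: arcs}.
In Section \ref{sec: uniformizer}, we turn to fields with a uniformizer and prove Theorems \ref{thm: transfer} and \ref{thm: decidability}.

\begin{notation}
Valuations are written additively and may have any rank.
For a valuation $v$ on $K$, we write $\Order_{v}$, $\ideal{m}_{v}$, $vK$ and $Kv$ for the valuation ring, its maximal ideal, the value group and the residue field.
A uniformizer is an element of least positive value.
If $u$ is a valuation on $M$ and $w$ is a valuation on $Mu$, their composite is denoted by $w \circ u$.
It is henselian if and only if $u$ and $w$ are \cite[Corollary 4.1.4]{EP05}.
We write $k[z]^{h}$ for the henselization of $k[z]_{(z)}$ and $k(z)^{h}$ for its fraction field.
A field $L$ is \emph{large} if $L$-points are dense on every $L$-variety with a smooth $L$-point.
Fields with a nontrivial henselian valuation are large \cite{Pop96}.
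\end{notation}

\section{Rational valuations}
\label{sec: rational}

The results of this section are known.
We include the short proofs.

\begin{proposition}[{\cite{AF26}}] \label{prop: threefolds}
The statement \Hyp{3} is true.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{CP19}, a function field $F / L$ of transcendence degree at most $3$ has a regular proper model.
The center of a rational valuation on this model is a regular $L$-point, hence a smooth one.
If $L$ is large, then the $L$-points are dense, which means that $L$ is existentially closed in $F$.
\end{proof}

\begin{lemma} \label{lem: base change}
Let $u$ be a valuation on $F$ rational over $k$, and let $L / k$ be any field extension.
Then $F \otimes_{k} L$ is a domain, and $u$ extends to a valuation on its fraction field that is rational over $L$.
\end{lemma}

\begin{proof}
The filtration of $F$ defined by $u$ has graded pieces of dimension one over $k$, and it has finitely many jumps on each finite-dimensional subspace.
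Tensor it with $L$.
Then every nonzero element of $F \otimes_{k} L$ has a leading term, and the graded pieces have dimension one over $L$.
A product of nonzero homogeneous elements is nonzero, since this is so for $F$.
The assertions follow.
\end{proof}

\begin{lemma}[{cf.\ \cite[Section 4]{ADF23}}] \label{lem: section}
Let $(M, u)$ be a henselian valued field, possibly with additional first-order structure.
Let $k \subseteq \Order_{u}$ be a subfield such that $Mu / k$ is separable.
\begin{enumerate}
\item \label{item: finite section}
Every finitely generated subextension of $Mu / k$ lifts to a subfield of $\Order_{u}$ containing $k$.
\item \label{item: full section}
In some elementary extension of $M$, the valuation $u$ is rational over a subfield containing $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item: finite section}
Lift a separating transcendence basis and apply Hensel's lemma.

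\eqref{item: full section}
By \eqref{item: finite section} and compactness, the whole of $Mu$ lifts over $k$ to a subfield $k_{1}$ of an elementary extension $M_{1}$.
The extension $M_{1}u / Mu$ is elementary, hence separable.
So we can repeat the argument with $(M_{1}, k_{1})$.
The union of the resulting chain has the required property.
\end{proof}

\section{Enlarging a disc}
\label{sec: discs}

Let $(M, u)$ be a valued field with residue field $C$ and nonzero divisible value group $\Gamma$.
For $\gamma \in \Gamma$, let $u_{\gamma}$ be the Gauss valuation on $M(S)$ given by
\[
u_{\gamma} \Bigl( \sum_{j} a_{j} S^{j} \Bigr) = \min_{j} \bigl( u(a_{j}) + j \gamma \bigr).
\]
If $S = \tau T$ with $\tau \in M$ and $u(\tau) = \gamma$, then its residue field is $C(T)$.

\begin{proposition} \label{prop: disc}
Let $g_{1}, \dots, g_{m} \in M(S)$ be rational functions that vanish at $S = 0$, with $g_{1} = S$.
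Then there exists $\gamma \in \Gamma$ such that:
\begin{enumerate}
\item $u_{\gamma}(g_{j}) \ge 0$ for all $j$;
\item each residue $\bar{g}_{j} \in C(T)$ vanishes at $T = 0$;
\item at least one $\bar{g}_{j}$ is nonzero, hence transcendental over $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that all $g_{j}$ are nonzero.
For a nonzero polynomial $\sum a_{j} S^{j}$, its value under $u_{\gamma}$ is a minimum of finitely many affine functions of $\gamma$ with integer slopes.
Its slope to the right of $\gamma$ is the least index $j$ at which the minimum is attained.
Applying this to numerators and denominators, we see that $\varphi_{j}(\gamma) = u_{\gamma}(g_{j})$ is continuous and piecewise affine with finitely many breaks, all lying in $\Gamma$.
For large $\gamma$, its slope is $\ord_{S = 0} g_{j} > 0$.
At a zero of $\varphi_{j}$, its slope to the right is $\ord_{T = 0} \bar{g}_{j}$.

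Set $\varphi = \min_{j} \varphi_{j}$.
Then $\varphi(0) \le \varphi_{1}(0) = 0$, and $\varphi$ is positive for large arguments.
Since $\Gamma$ is divisible, $\varphi$ has a largest zero $\gamma$, and it is positive to the right of $\gamma$.
If $\varphi_{j}(\gamma) > 0$, then $\bar{g}_{j} = 0$.
If $\varphi_{j}(\gamma) = 0$, which happens for at least one $j$, then $\bar{g}_{j} \ne 0$.
In this case $\varphi_{j}$ has positive slope to the right of $\gamma$, so $\ord_{T = 0} \bar{g}_{j} > 0$.
\end{proof}

Note that the functions $\bar{g}_{j}$ may well be inseparable.
This will do no harm, since every subfield of a purely transcendental extension of $C$ containing $C$ is separable over $C$.

\section{Specialization with prescribed residues}
\label{sec: specialization}

The hypothesis \Hyp{d} produces points but says nothing about their position.
We first strengthen it in this respect.
The quadratic equation in the proof is Julia Robinson's definition of a discrete valuation ring.
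We use it only to pass to a finite extension, so the transcendence degree is unaffected.

\begin{proposition} \label{prop: specialization}
Assume \Hyp{d}.
Let $F / C$ be a finitely generated extension and $u$ a valuation on $F$ trivial on $C$.
Assume that $\kappa = Fu$ is finitely generated and separable over $C$, and that
\[
\trdeg(F / C) - \trdeg(\kappa / C) \le d.
\]
Let $R \subseteq F$ be a finitely generated $C$-subalgebra and $A \subseteq R \cap \Order_{u}$ a finite subset.
Then there exists a $C$-algebra homomorphism $h \colon R \to \kappa(z)^{h}$ such that
\[
h(a) \in \bar{a} + z \, \kappa[z]^{h} \quad \text{for all } a \in A,
\]
where $\bar{a} \in \kappa$ is the residue of $a$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: section} \eqref{item: finite section}, we can lift $\kappa$ over $C$ to the henselization of $F$.
The compositum $F_{1} = F \kappa$ is finite over $F$.
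Hence $\trdeg(F_{1} / \kappa) \le d$, and $u$ is rational over $\kappa$ on $F_{1}$.
Set $L = \kappa(z)^{h}$, which is a large field.
By Lemma \ref{lem: base change}, $u$ extends to a valuation rational over $L$ on the fraction field $F_{2}$ of $F_{1} \otimes_{\kappa} L$.

For $a \in A$, the element $(a - \bar{a})^{2} / z$ has positive value under $u$.
Hence the henselization of $F_{2}$ contains an element $b_{a}$ with
\begin{equation} \label{eq: Robinson}
b_{a}^{2} + b_{a} = (a - \bar{a})^{2} / z.
\end{equation}
The field $F_{3}$ generated over $F_{2}$ by the $b_{a}$ still has a valuation rational over $L$, and $\trdeg(F_{3} / L) \le d$.
By \Hyp{d}, the $L$-subalgebra of $F_{3}$ generated by $R$ and the $b_{a}$ admits an $L$-algebra homomorphism $h$ to $L$.

Apply $h$ to \eqref{eq: Robinson}.
If $\ord_{z}(h(a) - \bar{a}) \le 0$, then the right-hand side has odd negative order.
But the order of the left-hand side is even whenever it is negative.
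Therefore $h(a) - \bar{a} \in z \, \kappa[z]^{h}$.
\end{proof}

\section{Transfer along a rational valuation}
\label{sec: composite}

We can now prove the valued form of \Hyp{d}.

\begin{theorem} \label{thm: composite}
Assume \Hyp{d}.
Let $w$ be a nontrivial henselian valuation on a field $C$.
Let $M / C$ be an extension with a valuation $u$ rational over $C$, and set $v = w \circ u$.
Then every $d$-sentence over $C$ true in $(M, v)$ is true in $(C, w)$.
\end{theorem}

We call an element of an elementary extension $(C^{\ast}, w^{\ast})$ of $(C, w)$ \emph{infinitesimal} if its value is greater than every element of $wC$.
A bar denotes the residue with respect to $u$.

\begin{proposition} \label{prop: approximation}
In the situation of Theorem \ref{thm: composite}, let $E_{0} \subseteq M$ be a finitely generated extension of $C$ with $\trdeg(E_{0} / C) \le d$.
For $1 \le i \le r$, let $E_{i} = E_{0}(y_{i})$, where $y_{i} \in M$ is transcendental over $E_{0}$.
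For $0 \le i \le r$, let $R_{i} \subseteq E_{i}$ be a finitely generated $C$-subalgebra containing $R_{0}$, and let $A_{i} \subseteq R_{i} \cap \Order_{u}$ be finite.
Then there exist an elementary extension $(C^{\ast}, w^{\ast})$ and $C$-algebra homomorphisms $h_{i} \colon R_{i} \to C^{\ast}$, all agreeing on $R_{0}$, such that $h_{i}(a) - \bar{a}$ is infinitesimal for all $a \in A_{i}$.
\end{proposition}

\begin{proof}
If $u$ is trivial, then $M = C$ and there is nothing to prove.
Otherwise, we may assume that $uM$ is divisible.
Indeed, for a prime $\ell$, adjoining an $\ell$-th root of an element whose value is not divisible by $\ell$ does not change the residue field, and we can apply Zorn's lemma.
Replacing the generator $y_{i}$ by $y_{i}^{-1}$ if necessary and enlarging $R_{i}$ and $A_{i}$, we may also assume that $y_{i} \in A_{i}$.

We first move the elements $y_{i}$.
Fix $i \ge 1$.
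Write each $a \in A_{i}$ as $f_{a}(y_{i})$, where $f_{a}$ is a rational function over $E_{0}$.
The functions
\[
g_{a}(S) = f_{a}(y_{i} + S) - f_{a}(y_{i}) \in M(S)
\]
vanish at $S = 0$, and $g_{y_{i}} = S$.
Let $\gamma_{i}$ be the value given by Proposition \ref{prop: disc} for these functions, and choose $\tau_{i} \in M$ with $u(\tau_{i}) = \gamma_{i}$.
Extend $u$ to $M' = M(T_{1}, \dots, T_{r})$ by the Gauss valuation, whose residue field is $C' = C(T_{1}, \dots, T_{r})$.
Define $E_{0}$-embeddings
\[
\sigma_{i} \colon E_{i} \to M', \quad y_{i} \mapsto y_{i} + \tau_{i} T_{i},
\]
and let $\sigma_{0}$ be the inclusion of $E_{0}$.
For $i \ge 1$ and $a \in A_{i}$, we have $\sigma_{i}(a) \in \Order_{u}$ and
\begin{equation} \label{eq: new residue}
\overline{\sigma_{i}(a)} = \bar{a} + \bar{g}_{a}(T_{i}), \qquad \bar{g}_{a}(0) = 0.
\end{equation}

Let $F \subseteq M'$ be the compositum of the fields $\sigma_{i}(E_{i})$.
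Then $\trdeg(F / C) \le d + r$.
Its residue field $\kappa$ lies between $C$ and $C'$, so it is finitely generated and separable over $C$.
By Proposition \ref{prop: disc}, it contains a nonconstant element of $C(T_{i})$ for every $i$.
Thus $\trdeg(\kappa / C) = r$.
Therefore Proposition \ref{prop: specialization} applies to $F$ and to the algebra $R$ generated by the $\sigma_{i}(R_{i})$.
We obtain a $C$-algebra homomorphism $h \colon R \to C'(z)^{h}$ with
\begin{equation} \label{eq: congruence}
h(\sigma_{i}(a)) \in \overline{\sigma_{i}(a)} + z \, C'[z]^{h} \quad \text{for all } i \ge 0 \text{ and } a \in A_{i}.
\end{equation}

It remains to embed $C'(z)^{h}$ in an elementary extension.
Since $w$ is nontrivial, there is an elementary extension $(C^{\ast}, w^{\ast})$ with nonzero elements $\varepsilon_{1}, \dots, \varepsilon_{r + 1}$ such that $w^{\ast}(\varepsilon_{j})$ is greater than the whole value group of $C(\varepsilon_{1}, \dots, \varepsilon_{j - 1})$ for each $j$.
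These elements are algebraically independent over $C$.
Embed $C'$ in $C^{\ast}$ by $T_{i} \mapsto \varepsilon_{i}$.
Let $w^{+}$ be the coarsening of $w^{\ast}$ by the convex hull of $w^{\ast} C'$.
It is henselian and trivial on $C'$, and $\varepsilon_{r + 1} \in \ideal{m}_{w^{+}}$.
Hence $z \mapsto \varepsilon_{r + 1}$ defines a local homomorphism $C'[z]^{h} \to \Order_{w^{+}}$.
As $\varepsilon_{r + 1} \ne 0$, it extends to an embedding $\iota \colon C'(z)^{h} \to C^{\ast}$.

Set $h_{i} = \iota \circ h \circ \sigma_{i}$.
The elements of $\ideal{m}_{w^{+}}$ are infinitesimal.
So is $\bar{g}_{a}(\varepsilon_{i})$, because $\bar{g}_{a}$ has coefficients in $C$ and vanishes at $0$.
The result now follows from \eqref{eq: new residue} and \eqref{eq: congruence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: composite}]
Let $x$ and the $y_{i}$ be witnesses in $M$.
Let $E_{0}$ be generated over $C$ by $x$ and those $y_{i}$ that are algebraic over $C(x)$.
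For the remaining indices, set $E_{i} = E_{0}(y_{i})$.
Each formula $\psi_{i}(x, y_{i})$ is then a statement about finitely many elements of one of these fields, namely the values at $(x, y_{i})$ of the polynomials occurring in it.

For each of these fields, choose the subalgebra in Proposition \ref{prop: approximation} so that it contains the witnesses concerned and the inverses of the nonzero ones among these elements.
Then the resulting homomorphism preserves the equations and inequations, including the condition $x \in X$.
For any two nonzero elements $a$, $b$ under consideration, one of $a / b$ and $b / a$ lies in $\Order_{u}$.
Call it $c$ and put it in the corresponding finite set.
The value $v(c)$ is positive, zero or negative according as $w(\bar{c})$ is, where $w(0) = \infty$.
Adding an infinitesimal to $\bar{c}$ does not change this sign.
Hence all comparisons of values are preserved as well.

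Since the homomorphisms agree on $x$, the sentence holds in $(C^{\ast}, w^{\ast})$ and thus in $(C, w)$.
\end{proof}

\begin{remark} \label{rem: converse}
Conversely, the conclusion of Theorem \ref{thm: composite} implies \Hyp{d}.
Let $F / L$ be as in \Hyp{d} and let $X$ be an affine model of $F$.
Take $C = L\ls{z}$ and let $M$ be the fraction field of $F \otimes_{L} C$.
By Lemma \ref{lem: base change}, the conclusion gives $X(C) \ne \emptyset$.
A large field $L$ is existentially closed in $L\ls{z}$ \cite{Pop96}, so $X(L) \ne \emptyset$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: arcs}]
We may assume that $n = \dim X \ge 1$.
Let $Q \in X(k)$ be the image of $P$.
After shrinking, we may assume that $X$ and $Y$ are affine, that $V \to X$ is an open immersion, and that there is an \'etale morphism $X \to \A^{n}$ sending $Q$ to $0$.

Let $(N, v)$ be a henselian valued field containing $k$, with $v$ nontrivial but trivial on $k$.
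Every $x \in \ideal{m}_{v}^{\oplus n}$ has a unique lift to $X(\Order_{v})$ that reduces to $Q$.
Consider the condition that $x$ belongs to $\ideal{m}_{v}^{\oplus n}$, that its lift lies in $V(N)$, and that the latter comes from a point of $Y(\Order_{v})$ reducing to $P$.
This condition is first-order and is unchanged on passing to an algebraic closure of $N$.
By quantifier elimination for algebraically closed valued fields, it is expressed by a quantifier-free formula $\psi(x)$ over $k$, independent of $N$.

Let $u$ be the given valuation on $k(Y)$.
The coordinate functions satisfy $\psi$ in the henselization of $(k(Y), u)$, hence in $(k(Y), u)$.
Let $C = k\ls{z}$, and extend $u$ to the fraction field $M$ of $k(Y) \otimes_{k} C$ by Lemma \ref{lem: base change}.
The valuation $\ord_{z} \circ \, u$ restricts to $u$ on $k(Y)$, so $M$ with this valuation satisfies the $3$-sentence $\exists x \, \psi(x)$.
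By Proposition \ref{prop: threefolds} and Theorem \ref{thm: composite}, so does $k\ls{z}$.
A witness gives the required morphism.
\end{proof}

\section{Henselian fields with a uniformizer}
\label{sec: uniformizer}

The passage from Theorem \ref{thm: composite} to fields with a uniformizer follows \cite[Section 4]{ADF23}.
In order to cover higher local fields, we allow the residue field to carry a valuation of its own.

Fix a field $k_{0}$.
By a \emph{uniformized field} we mean an extension $K$ of $k_{0}(t)$ with a henselian valuation $v$ and a coarsening $v'$ of $v$, such that $v'$ is trivial on $k_{0}$, has uniformizer $t$, and has residue field separable over $k_{0}$.
We write $\bar{K}$ for $Kv'$ with the valuation induced by $v$.
Sentences about $K$ refer to $v$.
Elementary extensions are taken with respect to both $v$ and $v'$.
For a valued field $k$, we give $k\ls{t}$ the composite of $\ord_{t}$ and the valuation of $k$.

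\begin{proposition} \label{prop: down to Laurent}
Assume \Hyp{d}.
Let $K$ be a uniformized field.
Then there exists an elementary extension $k$ of $\bar{K}$ such that every $d$-sentence over $k_{0}(t)$ true in $K$ is true in $k\ls{t}$.
\end{proposition}

\begin{proof}
We may assume that $K$ is $\aleph_{1}$-saturated, and we take $k = \bar{K}$.
Let $u$ be the coarsening of $v'$ by the convex subgroup $\Z v'(t)$.
It is henselian and trivial on $k_{0}(t)$.
The valuation induced by $v'$ on $Ku$ is discrete with uniformizer $t$ and residue field $k$, and it is complete by saturation.
Since $k / k_{0}$ is separable, there is a coefficient field containing $k_{0}$.
Thus $Ku$, with the valuation induced by $v$, is isomorphic to $k\ls{t}$ over $k_{0}(t)$.

In particular, $Ku / k_{0}(t)$ is separable, as both $k\ls{t} / k(t)$ and $k(t) / k_{0}(t)$ are.
By Lemma \ref{lem: section} \eqref{item: full section}, there is an elementary extension $M$ of $(K, u, v)$ in which $u$ is rational over a subfield $C \supseteq k_{0}(t)$.
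On $M$ we have $v = w \circ u$, where $(C, w)$ is an elementary extension of $Ku \cong k\ls{t}$.
The valuation $w$ is nontrivial and henselian.
Now apply Theorem \ref{thm: composite}.
\end{proof}

\begin{proposition} \label{prop: up from Laurent}
Let $L$ be a uniformized field.
Let $k \supseteq k_{0}$ be a valued field such that every existential sentence over $k_{0}$ true in $k$ is true in $\bar{L}$.
Then every existential sentence over $k_{0}(t)$ true in $k\ls{t}$ is true in $L$.
\end{proposition}

\begin{proof}
After an elementary extension of $L$, the valued field $k$ embeds in $\bar{L}$ over $k_{0}$.
After another one, this embedding lifts to $L$ by Lemma \ref{lem: section} \eqref{item: full section}.
Then $k(t)^{h}$, with the valuation induced from $k\ls{t}$, embeds in $L$ over $k_{0}(t)$.
So it is enough to show that $k(t)^{h}$ is existentially closed in $k\ls{t}$ as a valued field.

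Given finitely many nonzero elements of $k\ls{t}$, write each as $t^{m}(c + t b)$ with $m \in \Z$, $c \in k^{\times}$ and $b \in k\ps{t}$.
By Greenberg's approximation theorem \cite[Theorem 1]{Gre66}, every finitely generated $k[t]^{h}$-subalgebra of $k\ps{t}$ admits a $k[t]^{h}$-algebra homomorphism to $k[t]^{h}$.
Apply this to the subalgebra generated by the elements $b$, and invert $t$.
The resulting homomorphism preserves each order $m$ and each leading coefficient $c$, and therefore the values of the given elements.
\end{proof}

These two propositions together give the following.

\begin{proposition} \label{prop: monotonicity}
Assume \Hyp{d}.
Let $K$ and $L$ be uniformized fields.
If every existential sentence over $k_{0}$ true in $\bar{K}$ is true in $\bar{L}$, then every $d$-sentence over $k_{0}(t)$ true in $K$ is true in $L$.
\end{proposition}

The case $v' = v$ is Theorem \ref{thm: transfer} \eqref{item: many lines}.
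For $(d, 1)$-sentences, less is needed from the residue fields.
As in \cite[Section 4]{AF26}, we use Ohm's ruled residue theorem \cite{Ohm83}.
It says that the residue field extension of a simple transcendental extension of valued fields is either algebraic, or a finite extension followed by a simple transcendental one.

\begin{proposition} \label{prop: one line}
Assume \Hyp{d}.
Let $K$ and $L$ be uniformized fields.
If every $(d, 1)$-sentence over $k_{0}$ true in $\bar{K}$ is true in $\bar{L}$, then every $(d, 1)$-sentence over $k_{0}(t)$ true in $K$ is true in $L$.
\end{proposition}

\begin{proof}
Let $(x, y)$ be a witness in $K$, and set $E = k_{0}(t, x, y)$.
The residue field of $k_{0}(t, x)$ for $v'$ has transcendence degree at most $d$ over $k_{0}$.
By Ohm's theorem, $Ev'$ is generated by at most one element over a subfield of transcendence degree at most $d$ over $k_{0}$.
Hence any finitely many elements of $Ev'$ are rational functions over $k_{0}$ of one element and of a point on a variety of dimension at most $d$.
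Clearing denominators, we see that every existential sentence over $k_{0}$ true in $Ev'$ is implied by a $(d, 1)$-sentence true in $\bar{K}$.
It is therefore true in $\bar{L}$.
Thus $Ev'$ embeds over $k_{0}$ in an elementary extension of $\bar{L}$.
Since $\bar{L}$ is henselian, so does the henselization $e \subseteq \bar{K}$ of $Ev'$.

Inside $K$, take the henselization of $E$ for $v'$, and let $K_{1}$ be its unramified algebraic extension with residue field $e$.
Then $K_{1}$ is a uniformized field with $\bar{K}_{1} = e$, and it contains the witness.
Apply Proposition \ref{prop: monotonicity} to $K_{1}$ and $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: transfer} \eqref{item: one line}]
Take $v' = v$, and similarly for $L$, so that the residue fields are trivially valued.
We check the hypothesis of Proposition \ref{prop: one line}.
Let $e \subseteq Kv$ be generated over $k_{0}$ by a witness $(x, y)$ of a $(d, 1)$-sentence.
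If $\trdeg(e / k_{0}) = d + 1$, then $y$ is transcendental over the infinite field $k_{0}(x)$, and we can replace it by a suitable element of $k_{0}(x)$.
So we may assume that $\trdeg(e / k_{0}) \le d$.
Being separable, $e / k_{0}$ is then generated by $d + 1$ elements.
Hence the sentence is implied by an existential sentence with $d + 1$ quantifiers true in $Kv$, and it holds in $Lw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: decidability}]
Let $p$ be the characteristic of $\F_{q}$.
For $n \ge 1$, let $\mathcal{T}_{n}$ be the theory of fields $K \supseteq \F_{q}$ with valuation rings $\Order_{1} \subseteq \dots \subseteq \Order_{n}$ and nonzero elements $t_{1}, \dots, t_{n}$ such that:
\begin{itemize}
\item $\Order_{1}$ is henselian with residue field $\F_{q}$;
\item $t_{i}$ generates the maximal ideal of $\Order_{i}$, and is a unit in $\Order_{j}$ for $j > i$.
\end{itemize}
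Our sentences refer to the valuation of $\Order_{1}$.
Let $\mathcal{T}_{0}$ be the theory of the trivially valued field $\F_{q}$.
Each $\mathcal{T}_{n}$ is recursively axiomatized and has $\F_{q}\ls{t_{1}} \cdots \ls{t_{n}}$ as a model.

In a model $K$ of $\mathcal{T}_{n}$, consider a monomial $\prod t_{i}^{m_{i}}$ with $|m_{i}| < p$ and not all $m_{i}$ zero.
Its value is not divisible by $p$, as one sees by passing to $\Order_{j}$ for the largest $j$ with $m_{j} \ne 0$.
Hence the $t_{i}$ are $p$-independent in $K$.
Therefore they are algebraically independent, and $K$ is separable over $\F_{q}(t_{1}, \dots, t_{n})$.
Moreover, the residue field of $\Order_{n}$ is a model of $\mathcal{T}_{n - 1}$.
It follows that $K$ is a uniformized field for $k_{0} = \F_{q}(t_{1}, \dots, t_{n - 1})$ and $t = t_{n}$, with $v$ and $v'$ given by $\Order_{1}$ and $\Order_{n}$.

Now use \Hyp{3}.
By Proposition \ref{prop: monotonicity}, all models of $\mathcal{T}_{1}$ satisfy the same $3$-sentences over $\F_{q}(t_{1})$.
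By Proposition \ref{prop: one line} and induction on $n$, all models of $\mathcal{T}_{n}$ satisfy the same $(3, 1)$-sentences over $\F_{q}(t_{1}, \dots, t_{n})$.
In either case, the theory proves the given sentence or its negation, by the completeness theorem.
Enumerating proofs decides which.
\end{proof}

\begin{thebibliography}{Ohm83}

\bibitem[ADF23]{ADF23}
S.~Anscombe, P.~Dittmann and A.~Fehm,
\emph{Axiomatizing the existential theory of $\F_{q}\ls{t}$},
Algebra Number Theory \textbf{17} (2023).

\bibitem[AF16]{AF16}
S.~Anscombe and A.~Fehm,
\emph{The existential theory of equicharacteristic henselian valued fields},
Algebra Number Theory \textbf{10} (2016).

\bibitem[AF26]{AF26}
S.~Anscombe and A.~Fehm,
\emph{Existential fragments of theories of henselian valued fields},
arXiv:2601.17395.

\bibitem[CP19]{CP19}
V.~Cossart and O.~Piltant,
\emph{Resolution of singularities of arithmetical threefolds},
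J. Algebra \textbf{529} (2019).

\bibitem[DS03]{DS03}
J.~Denef and H.~Schoutens,
\emph{On the decidability of the existential theory of $\F_{p}\ps{t}$},
Valuation theory and its applications II, Fields Inst. Commun. \textbf{33}, 2003.

\bibitem[EP05]{EP05}
A.~J.~Engler and A.~Prestel,
\emph{Valued fields},
Springer, 2005.

\bibitem[Gre66]{Gre66}
M.~J.~Greenberg,
\emph{Rational points in Henselian discrete valuation rings},
Publ. Math. IH\'ES \textbf{31} (1966).

\bibitem[Kuh04]{Kuh04}
F.-V.~Kuhlmann,
\emph{Places of algebraic function fields in arbitrary characteristic},
Adv. Math. \textbf{188} (2004).

\bibitem[Ohm83]{Ohm83}
J.~Ohm,
\emph{The ruled residue theorem for simple transcendental extensions of valued fields},
Proc. Amer. Math. Soc. \textbf{89} (1983).

\bibitem[Pop96]{Pop96}
F.~Pop,
\emph{Embedding problems over large fields},
Ann. of Math. \textbf{144} (1996).

\bibitem[PS26]{PS26}
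A.~Perry and S.~Schreieder,
\emph{Resolution of singularities in large characteristic},
in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Tia26]{Tia26}
C.~Tian,
\emph{Resolution of singularities in positive characteristic: Frobenius-Hasse towers and exceptional-history descent},
arXiv:2608.20066.

\end{thebibliography}

\end{document}
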